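# Relative equilibria on every momentum level near a degenerate Hamiltonian relative equilibrium

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ortega and Ratiu gave a finite lower bound for the number of relative equilibria on each energy level near a degenerate relative equilibrium. Under weaker hypotheses, we determine exactly which momenta the bifurcating relative equilibria have. For each of these momenta, singular values included, we bound their number below by the category of an explicit reduced space. We prove the same bound for each energy and each direction of the momentum. In the setting of Ortega and Ratiu, this gives a continuum of relative equilibria on each energy level, apart from two explicit cases in which we give sharp finite bounds.

## 1. Introduction

### 1.1 Setting

A Lie group $G$ acts properly on a finite-dimensional symplectic manifold $(M,\omega)$, with equivariant momentum map $J$. Let $h$ be an invariant $C^2$ function, with $\iota_{X_h}\omega=dh$. We write all actions, including infinitesimal and coadjoint ones, by juxtaposition. A point $p$ is a *relative equilibrium with velocity* $\chi\in\mathfrak g$ if $X_h(p)=\chi p$.

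Fix a relative equilibrium $m$ and one of its velocities $\xi$. Assume $h(m)=0$, and put $\mu=J(m)$ and $H=G_m$. The Hessian of $h-J^\xi$ descends to the symplectic slice $V=\ker dJ(m)/\mathfrak g_\mu m$. Define
$$V_0=\ker\big(d^2(h-J^\xi)(m)|_V\big),\qquad L=\{g\in H:\mathrm{Ad}_g\xi=\xi\},\qquad \mathfrak k=\{\zeta\in\mathfrak g_\mu:[\zeta,\xi]=0\}.$$
Let $K=K^0L$, where $K^0$ is the connected subgroup with Lie algebra $\mathfrak k$. Define $J_0:V_0\to\mathfrak l^*$ by $\langle J_0(u),\zeta\rangle=\frac12\omega(\zeta u,u)$. If $M$ is a representation and $m=0$, then $V=M$ and $K=L$ is the centralizer of $\xi$.

### 1.2 Previous results

Write $\xi=\xi^\perp+\eta$, with $\eta\in\mathfrak h$ and $\xi^\perp$ in an $H$-invariant complement of $\mathfrak h$ in $\mathfrak g_\mu$. The main theorem of Ortega and Ratiu [OR, Theorems 4.1 and 7.3] assumes the following.

* **(D)** $V_0\ne0$, and $Q=d^2(h-J^{\xi^\perp})(m)|_{V_0}$ is definite.
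* **(M)** On the sphere $S=\{|Q|=1\}\subset V_0$, the critical $L$-orbits of $d^2J^\eta(m)$ are nondegenerate.
* **(G)** $\mathfrak g$ is abelian, or $\mathfrak g_\mu$ is abelian and $\mu$ is split, or $\mathfrak g_\mu=\mathfrak h$.

It gives $\operatorname{cat}(S/L)$ relative equilibria, distinct modulo $L$, on each small energy level with the sign of $Q$. It also gives the bound $\dim V_0/(2(1+\dim L-\operatorname{rank}L))$.

For $g\in H$ we have $\mathrm{Ad}_g\xi-\xi\in\mathfrak h$, so $H$ fixes $\xi^\perp$. Hence $L$ is the centralizer of $\eta$ in $H$, and on $V_0$
$$Q(u)=d^2J^\eta(m)(u,u)=2\langle J_0(u),\eta\rangle. \tag{1}$$
Thus the function in (M) is constant, and (M) forces $L$ to be transitive on $S$.

The strongest related results that I know are these.

* Near an equilibrium, the Weinstein–Moser method [W, Mo2] and its equivariant form [MRS] give finite counts on each energy level without a hypothesis like (M); cf. [So1]. Bartsch [B] replaces definiteness by nonzero signature, with the alternative that solutions accumulate on the zero energy level. I do not claim the removal of (M) at an equilibrium as new.
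* Montaldi [M] counts relative equilibria on nearby momentum levels for free actions and nondegenerate $m$. For nonfree actions, [LS, CLOR, MR] prove persistence under nondegeneracy assumptions, and [CLOR, MR] prove bifurcation for special kernels, such as those of cohomogeneity one.
* Montaldi and Tokieda [MT] show that an extremal relative equilibrium with compact $G_\mu$ persists to all nearby momentum levels.
* For generic $h$ near a fully symmetric equilibrium, Sommerfeld [So1, So2] obtains a manifold of relative equilibria tangent to $V_0$ when the weights of $V_0$ are linearly independent.
* For the two-torus symmetry of water waves, variational multiplicity results go back to Craig and Nicholls [CN], who prescribe the momentum. They have recently been developed further by Barbieri, Berti and Mazzucchelli [BBM].

### 1.3 New results

We drop (M), and replace (G) and (D) by weaker hypotheses.

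* **(A)** $\mathfrak g_\mu$ has an $\mathrm{ad}$-invariant inner product, and an $\mathrm{ad}(\mathfrak g_\mu)$-invariant complement $\mathfrak q$ in $\mathfrak g$.
* **(P)** $J_0(u)\neq0$ for every nonzero $u\in V_0$.

Condition (A) holds in all three cases of (G), and whenever $G_\mu$ is compact. By (1), (D) implies (P). Condition (P) also allows $V_0=0$, and it allows $Q$ to be indefinite or degenerate.

By averaging, we take the inner product and $\mathfrak q$ to be $H$-invariant. We identify $\mathfrak k^*$ with the annihilator of $\mathfrak q\oplus[\xi,\mathfrak g_\mu]$ in $\mathfrak g^*$. For $\nu\in\mathfrak k^*$ put
$$Z_\nu=\{(\lambda,u)\in K\nu\times V_0:\ \lambda|_{\mathfrak l}=J_0(u)\},\qquad \mathcal C=\{\nu:Z_\nu\ne\emptyset\}.$$
The set $\mathcal C$ is a cone. We shall see that $V_0$ is symplectic, so for $\nu\in\mathcal C$ the space $Z_\nu/L$ is a compact, possibly singular, symplectic quotient. Let $2d(\nu)$ be its dimension. If $K=L$, then $\mathcal C=J_0(V_0)$, and $Z_\nu/L$ is the reduced space of $V_0$ at $\nu$.

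Let $\operatorname{cat}_LZ$ be the least number of invariant open sets that cover an $L$-space $Z$ and can each be equivariantly deformed in $Z$ into one orbit.

Let $U$ be any sufficiently small neighbourhood of $m$, and $W\subset\mathfrak k$ any sufficiently small ball centred at $\xi$. Define
$$\mathcal E_\nu=\{p\in KU:\ J(p)\in\mu+K\nu,\ \ X_h(p)\in Wp\}.$$
Each $K$-orbit in $\mathcal E_\nu$ contains a relative equilibrium of momentum exactly $\mu+\nu$. Up to the action of $G$, these sets contain all relative equilibria near $m$ with velocity near $\xi$ (Lemma 4).

**Theorem 1 (prescribed momentum).** *Assume (A) and (P). There is $r>0$ such that, for all $\nu\in\mathfrak k^*$ with $|\nu|<r$:*

1. *$\mathcal E_\nu\neq\emptyset$ if and only if $\nu\in\mathcal C$.*
2. *If $\nu\in\mathcal C$, then $\mathcal E_\nu$ contains at least $\operatorname{cat}_LZ_\nu$ orbits of $K$, and it meets at least $d(\nu)+1$ orbits of $G$.*

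**Theorem 2 (prescribed energy and momentum direction).** *Assume (A) and (P). Let $\Sigma\subset\mathcal C$ be a compact set on which $\langle\nu,\xi\rangle>0$. There is $\epsilon_0>0$ such that, for all $0<\epsilon<\epsilon_0$ and all $\nu\in\Sigma$, the set*
$$h^{-1}(\epsilon)\cap\bigcup_{s>0}\mathcal E_{s\nu}$$
*contains at least $\operatorname{cat}_LZ_\nu$ orbits of $K$ and meets at least $d(\nu)+1$ orbits of $G$. If instead $\langle\nu,\xi\rangle<0$ on $\Sigma$, the same holds for $-\epsilon_0<\epsilon<0$.*

**Corollary 3.** *Assume (A) and (D). For every small $\epsilon$ with the sign of $Q$, the level $h^{-1}(\epsilon)$ contains continuum many $G$-distinct relative equilibria near $m$ with velocities near $\xi$, except possibly in the following two cases.*

1. *$\mathfrak k=\mathfrak l$, and $L^0$ acts on $V_0$ through a circle. Then there are at least $\operatorname{cat}_LS$ of them modulo $L$, and at least $\frac12\dim V_0$ modulo $G$.*
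2. *$\mathfrak k=\mathfrak l$, and $L^0$ is transitive on $S$. Then there is at least one.*

To my knowledge these statements are new, even for a compact group acting linearly. They place no condition on the higher-order terms of $h$ or on the sign of the Hessian transverse to $V_0$. The group may be nonabelian and of any rank, and the weights may be resonant. One radius $r$ works for all $\nu$, regular or singular. The theorems do not contain Bartsch's signature alternative, the degenerate extremal case of [MT], or the infinite-dimensional results above.

Section 7 shows that neither (A) nor (P) can be omitted, and that the bounds $\frac12\dim V_0$ and $1$ are attained.

**Method.** The Weinstein–Moser method solves for the velocity as a function on $V_0$. With several velocity components, this equation degenerates wherever the dimension of the isotropy group jumps. We avoid solving it. Instead we construct a single equivariant Lipschitz graph that contains all the relevant relative equilibria (Section 3). We then apply Lusternik–Schnirelmann theory to smooth approximations of this graph, with uniform estimates.

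## 2. The local model

Assume (A) and (P) from now on.

### 2.1 Passing from $G$ to $K$

We use the standard symplectic cross-section, as in [LS]. Put $G_1=G_\mu^0H$. This group preserves $\mathfrak q$ and the inner product on $\mathfrak g_\mu$. Identify $\mathfrak g_\mu^*$ with the annihilator $\mathfrak q^\circ$. Let $M_1$ be the preimage under $J$ of a small ball about $\mu$ in $\mu+\mathfrak q^\circ$.

Locally, $M_1$ is a common level set of the functions $J^q$, $q\in\mathfrak q$. Their Poisson brackets $\pm\langle J,[q,q']\rangle$ form a nondegenerate matrix there. So $M_1$ is a $G_1$-invariant symplectic submanifold, with momentum map $J-\mu$. By Noether's theorem, $X_h$ is tangent to it.

In $\mathfrak g_\mu$ we have $\mathfrak k^\perp=[\xi,\mathfrak g_\mu]$. Take $W$ so small that $\mathrm{ad}_\chi$ is invertible on $\mathfrak k^\perp$ for all $\chi\in W$. The centralizer in $\mathfrak g_\mu$ of such a $\chi$ lies in $\mathfrak k$. A velocity fixes the momentum of its relative equilibrium, so
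$$p\in M_1,\quad X_h(p)\in Wp\quad\Longrightarrow\quad J(p)-\mu\in\mathfrak k^*. \tag{2}$$

**Lemma 4.**

(a) *Every relative equilibrium sufficiently near $m$, with a velocity in $\mathfrak g$ sufficiently near $\xi$, has a $G$-translate in some $\mathcal E_\nu$.*

(b) *Points of $M_1$ sufficiently near $m$ that lie in one $G$-orbit lie in one $G_1$-orbit.*

(c) *A $G_1$-orbit in $M_1$ contains only finitely many $K$-orbits of relative equilibria with a velocity in $W$.*

*Proof.* The map $\Theta(q,\nu)=\exp(q)(\mu+\nu)$ from $\mathfrak q\times\mathfrak q^\circ$ to $\mathfrak g^*$ is a local diffeomorphism at $0$.

(a) Translation by a small $\exp(-q)$ puts the point in $M_1$, with momentum $\mu+\nu$. Write its velocity as $a+q'\in\mathfrak g_\mu\oplus\mathfrak q$. Then $0=q'(\mu+\nu)+a\nu=D\Theta(0,\nu)(q',a\nu)$, so $q'=0$. The map $(b,\chi)\mapsto\mathrm{Ad}_{\exp b}\chi$ from $\mathfrak k^\perp\times\mathfrak k$ to $\mathfrak g_\mu$ is a local diffeomorphism at $(0,\xi)$. So a further small translation puts the velocity in $W$. Now use (2).

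(b) Suppose $p'=gp$. By properness $g$ is close to $H$, so $g=\exp(q)g_1$ with $g_1\in G_1$ and $q\in\mathfrak q$ small. Both $J(g_1p)-\mu$ and $J(p')-\mu$ are small elements of $\mathfrak q^\circ$. Local injectivity of $\Theta$ gives $q=0$.

(c) Fix such a relative equilibrium $p$. Let $\mathfrak s$ be the Lie algebra of its compact stabilizer in $G_1$. Averaging gives a velocity $\chi_0\in\mathfrak g_\mu$ of $p$ that commutes with $\mathfrak s$. Choose a maximal abelian subalgebra $\mathfrak t'\subset\mathfrak g_\mu$ containing $\chi_0$ and a maximal abelian subalgebra of $\mathfrak s$. Also fix a maximal abelian $\mathfrak t\subset\mathfrak k$.

Suppose $gp$ has velocity $\chi\in W$, where $g\in G_1$. Then $\mathrm{Ad}_g^{-1}\chi\in\chi_0+\mathfrak s$. After multiplying $g$ on the right by an element fixing $p$, we have $\mathrm{Ad}_g^{-1}\chi\in\mathfrak t'$. Then $\mathrm{Ad}_g\mathfrak t'$ commutes with $\chi$, so it lies in $\mathfrak k$. After multiplying $g$ on the left by an element of $K^0$, we have $\mathrm{Ad}_g\mathfrak t'=\mathfrak t$.

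The elements $g$ with this property form one coset of the normalizer of $\mathfrak t$ in $G_1$. The subgroup $\exp\mathfrak t\subset K$ has finite index in this normalizer. Indeed, $G_1$ has finitely many components, and by (A) its identity component is the product of a compact group and a vector group. ∎

### 2.2 The slice for $K$

The function $f=h-\langle J-\mu,\xi\rangle$ on $M_1$ is $K$-invariant, with $f(m)=0$ and $df(m)=0$. The stabilizer of $m$ in $K$ is $L$. Let $E=(\mathfrak km)^\omega/\mathfrak km$ be the symplectic slice for $K$, formed in $T_mM_1$. Let $\Lambda$ denote the linearization of $X_f$ at $m$, and also the maps it induces.

**Lemma 5.** *$V_0$ is symplectic. There is an $L$-invariant, symplectically orthogonal splitting $E\cong V_0\oplus N$ in which $\Lambda$ is zero on $V_0$ and is an automorphism of $N$.*

*Proof.* The space $I=\mathfrak g_\mu m$ is isotropic, and $I^\omega=\ker dJ(m)$. Differentiating $X_f(gm)=(\mathrm{Ad}_g\xi-\xi)gm$ gives $\Lambda(\zeta m)=[\zeta,\xi]m$ for $\zeta\in\mathfrak g_\mu$. As $\Lambda$ is infinitesimally symplectic, it preserves the flag
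$$\mathfrak km\subset I\subset I^\omega\subset(\mathfrak km)^\omega .$$
On $I/\mathfrak km$ it is surjective, hence invertible. It is therefore also invertible on the dual space $(\mathfrak km)^\omega/I^\omega$.

On $V=I^\omega/I$ it has kernel $V_0$ and image $V_0^\omega$. The space $V_0\cap V_0^\omega$ is $L$-invariant and isotropic, so $J_0$ vanishes on it. By (P) it is zero. Thus $V_0$ is symplectic and is the generalized kernel of $\Lambda$ on $V$.

It follows that the generalized kernel of $\Lambda$ on $E$ lies in $I^\omega/\mathfrak km$ and projects isomorphically onto $V_0$. This projection respects $\omega$, $\Lambda$ and the action of $L$. Take $N=\Lambda E$. ∎

### 2.3 Equations

Put
$$X=\mathfrak k^*\oplus V_0,\qquad P=X\oplus N,$$
with points $x=(\lambda,u)$ and $p=(x,v)$. Give $P$ the product of the Lie–Poisson structure of $T^*K/K$ and the symplectic structure of $E$. The linear action of $L$ on $P$ has momentum map
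$$\Phi(\lambda,u,v)=J_0(u)+J_N(v)-\lambda|_{\mathfrak l},\qquad \langle J_N(v),\zeta\rangle=\tfrac12\omega(\zeta v,v).$$

The Marle–Guillemin–Sternberg normal form for proper actions [BL] identifies a neighbourhood of $Km$ in $M_1$ with a neighbourhood of $K[1,0]$ in the symplectic quotient
$$(T^*K\times E)/\!/L=K\times_L\Phi^{-1}(0).$$
The $K$-momentum of $[k,p]$ is $k\lambda$.

The function $f$ becomes an $L$-invariant function on $\Phi^{-1}(0)$. Coordinates on this manifold are $u$, $v$ and the restriction of $\lambda$ to an invariant complement of $\mathfrak l$. Extend $f$ to $P$, near $0$, as a function of these coordinates only. Then $df(0)=0$.

Hamilton's equations for $f$ on $K\times P$ are $\dot k=k\,\partial_\lambda f$ and $\dot p=F(p)$. Here $F$ is the Hamiltonian vector field of $f$ on $P$, whose $\mathfrak k^*$-component is $-(\partial_\lambda f)\lambda$. Passing to the quotient by $L$, we find that $[1,p]$ is a relative equilibrium of $h$ with velocity $\chi\in\mathfrak k$ exactly when
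$$F(p)=\zeta p\quad\text{and}\quad\chi=\xi+\zeta+\partial_\lambda f(p)\qquad\text{for some }\zeta\in\mathfrak l. \tag{3}$$
Its energy is
$$h([1,p])=\langle\lambda,\xi\rangle+f(p). \tag{4}$$
By Lemma 5,
$$F(x,v)=(0,\Lambda v)+R(x,v),\qquad R(0)=0,\qquad DR(0)|_E=0,\qquad DR(0)\mathfrak k^*\subset E. \tag{5}$$

## 3. A Lipschitz graph containing the relative equilibria

In this section $X$ and $N$ may be any orthogonal representations of a compact Lie group $L$. Choose an invariant Euclidean norm on $\mathfrak l$ with $|\zeta p|\le|\zeta||p|$ on $X\oplus N$.

**Lemma 6.** *There is a constant $C$, depending only on the representation $X$, with the following property. Let $Y:X\to X$ be equivariant and $\ell$-Lipschitz. For every $x\in X$ and $\zeta\in\mathfrak l$ there is $\zeta'\in\mathfrak l$ with*
$$|\zeta'|\le C\ell,\qquad |(\zeta-\zeta')x|\le C\,|Y(x)-\zeta x|.$$

*Proof.* After conjugation, $\zeta$ lies in the Lie algebra $\mathfrak t$ of a fixed maximal torus. Decompose $X=X^{\mathfrak t}\oplus\bigoplus_{\alpha\in\mathcal A}X_\alpha$ orthogonally. Here $\alpha\ne0$, and $\tau\in\mathfrak t$ acts on $X_\alpha$ as $\alpha(\tau)$ times an orthogonal complex structure. Put $\Delta=|Y(x)-\zeta x|$.

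Choose a basis $\alpha_1,\dots,\alpha_k$ of the span of $\mathcal A$ as follows. Given $S_{j-1}=\operatorname{span}(\alpha_1,\dots,\alpha_{j-1})$, let $\alpha_j$ maximize $|x_\alpha|$ among the weights outside $S_{j-1}$. The numbers $r_j=|x_{\alpha_j}|$ are nonincreasing.

The subspace $X^{\mathfrak t}\oplus\bigoplus_{\alpha\in S_{j-1}}X_\alpha$ is the fixed space of a subtorus, so $Y$ preserves it. Its distance from $x$ is at most $|\mathcal A|^{1/2}r_j$. Hence $|Y(x)_{\alpha_j}|\le br_j$, where $b=\ell|\mathcal A|^{1/2}$. It follows that $|\alpha_j(\zeta)|r_j\le br_j+\Delta$.

Let $t_j$ be the point of $[-b,b]$ nearest to $\alpha_j(\zeta)$. Let $\zeta'\in\mathfrak t$ be the least-norm solution of $\alpha_j(\zeta')=t_j$, $1\le j\le k$. Then $|\zeta'|\le C\ell$ and $|\alpha_j(\zeta-\zeta')|r_j\le\Delta$.

A weight $\alpha\in S_j\setminus S_{j-1}$ can be written as $\sum_{i\le j}a_i\alpha_i$, and $|x_\alpha|\le r_j\le r_i$ for $i\le j$. Therefore
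$$|\alpha(\zeta-\zeta')|\,|x_\alpha|\le\sum_i|a_i|\,\Delta .$$
Only finitely many bases can occur, so the constants are uniform. ∎

The next lemma is a standard Markov-type inequality for exponential sums.

**Lemma 7.** *There is $c$, depending only on $\dim N$, such that every curve $y(t)=e^{t\zeta}v-e^{t\zeta'}v'$ in $N$ with $|\zeta|,|\zeta'|\le1/T$ satisfies*
$$\max_{[0,T]}|\dot y|\le\frac cT\max_{[0,T]}|y|.$$

*Proof.* For a unit vector $a$, put $z(s)=\langle a,y(Ts)\rangle$. By Cayley–Hamilton, $z$ solves a monic constant-coefficient equation of order $2\dim N$ whose characteristic roots lie in the closed unit disc. The pairs consisting of such an equation and a unit vector of initial data form a compact set. On this set $\max_{[0,1]}|z|$ is continuous and positive, and $\max_{[0,1]}|z'|$ is continuous. So the second is at most a constant times the first. ∎

**Proposition 8.** *Let $\Lambda$ be an equivariant linear automorphism of $N$. There are $\delta,\ell_0,C>0$, depending only on $\Lambda$ and the representations, with the following property. Let $R=(R_0,R_1):X\oplus N\to X\oplus N$ be equivariant and $\ell$-Lipschitz, with $\ell\le\ell_0$ and $R(0)=0$. Put $F=(F_0,F_1)=(R_0,\Lambda v+R_1)$.*

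*Then there is an equivariant $C\ell$-Lipschitz map $w:X\to N$ with $w(0)=0$ such that, writing $Y(x)=F_0(x,w(x))$:*

(a) *For all $x\in X$ and all $\zeta\in\mathfrak l$,*
$$|F_1(x,w(x))-\zeta w(x)|\le C\ell\,|Y(x)-\zeta x|.$$

(b) *If $Y(x)\in\mathfrak lx$, then $F(x,w(x))=\zeta(x,w(x))$ for some $\zeta$ with $|\zeta|\le C\ell$.*

(c) *If $F(x,v)=\zeta(x,v)$ and $|\zeta|\le\delta$, then $v=w(x)$.*

*Proof.* If $N=0$, this follows from Lemma 6. Otherwise put $a=\|\Lambda^{-1}\|^{-1}$. Fix $T\ge1$ with $\max(1,c)/T\le a/4$, and set $\delta=1/T$. Assume $\ell\le\min(a/4,1/(4T))$. Below, $C$ may increase and $\ell_0$ may decrease finitely many times.

*Step 1: fixed velocity.* For $|\zeta|\le\delta$, the map $v\mapsto\Lambda^{-1}(\zeta v-R_1(x,v))$ is a contraction. So the equation $F_1(x,v)=\zeta v$ has a unique solution $v(x,\zeta)$, which is equivariant in the pair $(x,\zeta)$. The residual
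$$\Delta(x,\zeta)=|F_0(x,v(x,\zeta))-\zeta x|$$
is invariant. Both $v$ and $\Delta$ vanish at $(0,0)$.

*Step 2: comparing two velocities.* We claim that, for $|\zeta|,|\zeta'|\le\delta$,
$$|v(x,\zeta)-v(x',\zeta')|\le\ell_1\big(|x-x'|+\Delta(x,\zeta)+\Delta(x',\zeta')\big),\qquad \ell_1=4T\ell/a. \tag{6}$$
Put $(x_t,v_t)=e^{t\zeta}(x,v(x,\zeta))$, and define $(x'_t,v'_t)$ in the same way from $(x',\zeta')$. By equivariance,
$$\dot v_t=\Lambda v_t+R_1(x_t,v_t),\qquad|\dot x_t-R_0(x_t,v_t)|=\Delta(x,\zeta),$$
and likewise for the primed curves. Let $A_0$ and $A_1$ be the maxima of $|x_t-x'_t|$ and $|v_t-v'_t|$ on $[0,T]$.

The first equation and Lemma 7 give $aA_1\le\frac a4A_1+\ell(A_0+A_1)$. Hence $A_1\le2\ell A_0/a\le A_0$. Integrating the second equation gives
$$A_0\le|x-x'|+2T\ell A_0+T\big(\Delta(x,\zeta)+\Delta(x',\zeta')\big).$$
Since $2T\ell\le\frac12$, these inequalities prove (6).

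*Step 3: extension.* We use a variant of McShane's formula [Mc]. In orthonormal coordinates on $N$, set
$$\tilde w_i(x)=\inf_{x'\in X,\ |\zeta'|\le\delta}\Big(v_i(x',\zeta')+\ell_1|x-x'|+\ell_1\Delta(x',\zeta')\Big).$$
For each $|\zeta|\le\delta$, inequality (6) bounds this below by $v_i(x,\zeta)-\ell_1\Delta(x,\zeta)$. The choice $(x',\zeta')=(x,\zeta)$ bounds it above by $v_i(x,\zeta)+\ell_1\Delta(x,\zeta)$. Also, $\tilde w_i$ is $\ell_1$-Lipschitz.

The Haar average $w(x)=\int_Lg^{-1}\tilde w(gx)\,dg$ is therefore equivariant and $C\ell$-Lipschitz, and
$$|w(x)-v(x,\zeta)|\le C\ell\,\Delta(x,\zeta)\qquad(|\zeta|\le\delta). \tag{7}$$
This gives $w(0)=0$ and (c).

*Step 4: proof of (a) and (b).* First let $|\zeta|\le\delta$. By (7), $\Delta(x,\zeta)\le|Y(x)-\zeta x|+C\ell^2\Delta(x,\zeta)$. So $\Delta(x,\zeta)\le2|Y(x)-\zeta x|$ for small $\ell$. Moreover,
$$|F_1(x,w(x))-\zeta w(x)|\le(\|\Lambda\|+\ell+\delta)\,|w(x)-v(x,\zeta)|.$$
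With (7), this proves (a) for $|\zeta|\le\delta$.

Now let $\zeta$ be arbitrary. For small $\ell$, the map $Y$ is equivariant and $2\ell$-Lipschitz. Take $\zeta'$ from Lemma 6, so that $|\zeta'|\le C\ell\le\delta$. Equivariance of $w$ gives $|\tau w(x)|\le\operatorname{Lip}(w)|\tau x|$ for all $\tau\in\mathfrak l$. Hence
$$|F_1(x,w(x))-\zeta w(x)|\le C\ell|Y(x)-\zeta'x|+C\ell|(\zeta-\zeta')x|.$$
By Lemma 6, both terms are at most $C\ell|Y(x)-\zeta x|$. This proves (a).

If $Y(x)=\zeta x$, then Lemma 6 gives $Y(x)=\zeta'x$. Applying (a) to $\zeta'$ proves (b). ∎

## 4. Momentum levels in graphs

We return to the model of Section 2.

### 4.1 Choice of constants

Give $V_0$ and $N$ the norms of invariant compatible complex structures. Then $|\omega(v,v')|\le|v||v'|$ and $|J_N(v)|\le\frac12|v|^2$. By (P), $|J_0(u)|\ge c_0|u|^2$ for some $c_0>0$. Put $\kappa=\min(\frac14,\sqrt{c_0})$.

Multiplying the norm of $\mathfrak k^*$ by a constant produces an isometrically isomorphic representation. So it does not change the constants of Proposition 8. Fix $0<\ell\le\ell_0$ so that $C\ell\le\kappa/2$, and so that $\xi+\zeta$ lies in the interior of $W$ whenever $\zeta\in\mathfrak l$ and $|\zeta|\le C\ell$.

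By (5), multiplying the norm of $\mathfrak k^*$ by a large constant makes $\|DR(0)\|\le\ell/2$. Let $\pi(x):X^*\to X$ be the Poisson tensor of $X$, so that $F_0=\pi\,\partial_xf$. Its Lie–Poisson part vanishes at $0$. So on a small closed ball $\mathcal B\subset P$ about $0$ we have
$$\operatorname{Lip}(R)\le\ell,\qquad\|\pi\|\le1.$$
Extend $R|_{\mathcal B}$ to $P$ by composing it with the radial retraction onto $\mathcal B$. This retraction is equivariant and $1$-Lipschitz. Let $w$ and $Y$ be given by Proposition 8. Let $B\subset X$ be the open ball with half the radius of $\mathcal B$.

Call $\sigma:X\to N$ *admissible* if it is smooth and equivariant, $\sigma(0)=0$, and $\|D\sigma\|\le\kappa$. For $\sigma$ admissible or $\sigma=w$, put
$$f_\sigma(x)=f(x,\sigma(x)),\qquad\Phi_\sigma(x)=\Phi(x,\sigma(x)),\qquad Z_\nu(\sigma)=\{x:\lambda\in K\nu,\ \Phi_\sigma(x)=0\}.$$
Thus $Z_\nu(0)=Z_\nu$. On $Z_\nu(\sigma)$ we have
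$$c_0|u|^2\le\big|\lambda|_{\mathfrak l}\big|+\tfrac{c_0}2(|\lambda|^2+|u|^2).$$
Consequently, uniformly in $\sigma$,
$$|x|=O(|\nu|^{1/2})\quad\text{on }Z_\nu(\sigma)\quad\text{as }\nu\to0. \tag{8}$$
The orbit $K\nu$ is compact by (A). So for $|\nu|<r$, with $r$ small, all the sets $Z_\nu(\sigma)$ are compact and lie in one compact subset of $B$.

Define
$$\mathcal R_\nu=\{x\in Z_\nu(w):Y(x)\in\mathfrak lx\}.$$
After decreasing $r$, Proposition 8(b) together with (2), (3) and (8) shows that
$$x\mapsto[1,(x,w(x))]\quad\text{induces an injection}\quad\mathcal R_\nu/L\hookrightarrow\mathcal E_\nu/K. \tag{9}$$

### 4.2 Smooth graphs

**Lemma 9.** *There are admissible maps $w_n$ converging uniformly to $w$. For any finite union of $L$-orbits in $X$, some admissible map agrees with $w$ on that union.*

*Proof.* Convolve $w$ with radial mollifiers and subtract the value at $0$. This gives the maps $w_n$, with $\|Dw_n\|\le\kappa/2$.

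Let $x_1,\dots,x_k$ represent the given nonzero orbits. The vector $w(x_i)-w_n(x_i)$ lies in the fixed space $N^{L_{x_i}}$ and tends to $0$. By the slice theorem, each vector of a basis of $N^{L_{x_i}}$ is the value at $x_i$ of a smooth equivariant map with compact support avoiding $0$ and the other orbits. Adding a linear combination of these maps to $w_n$ gives the required values. For large $n$, the derivative of this correction has norm at most $\kappa/2$. ∎

For admissible $\sigma$, define on $B$
$$b_\sigma y=\omega(D\sigma\,y,D\sigma\,\cdot\,)\in X^*,\qquad\pi_\sigma=(1+\pi b_\sigma)^{-1}\pi .$$
This is the Poisson tensor induced on the graph of $\sigma$. The Neumann series shows that $\pi_\sigma$ is smooth, equivariant and skew, that $\|\pi_\sigma\|\le2$, and that its image lies in the image of $\pi$. In particular, vector fields of the form $\pi_\sigma\beta$ are tangent to $K\nu\times V_0$.

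For $\zeta\in\mathfrak l$, equivariance gives $D\sigma(\zeta x)=\zeta\sigma(x)$. Hence $\pi\,d\Phi_\sigma^\zeta=(1+\pi b_\sigma)\zeta x$, that is, $\pi_\sigma d\Phi_\sigma^\zeta=\zeta x$. By skewness,
$$d\Phi_\sigma^\zeta(\pi_\sigma\beta)=-\beta(\zeta x)\qquad(\beta\in X^*). \tag{10}$$

The next lemma is an application of Moser's homotopy method [Mo1].

**Lemma 10.** *Let $\sigma_0,\sigma_1$ be admissible. There is a smooth equivariant time-dependent vector field $y_t$ on $B$, with $|y_t(x)|\le|\sigma_1(x)-\sigma_0(x)|$, whose time-one flow is a homeomorphism $Z_\nu(\sigma_0)\to Z_\nu(\sigma_1)$ for every $|\nu|<r$.*

*Proof.* Put $\tau=\sigma_1-\sigma_0$ and $\sigma_t=\sigma_0+t\tau$. Define
$$y_t=-\pi_{\sigma_t}\,\omega(\tau,D\sigma_t\,\cdot\,).$$
Then $|y_t|\le2\kappa|\tau|\le|\tau|$. By (10),
$$\partial_t\Phi^\zeta_{\sigma_t}+d\Phi^\zeta_{\sigma_t}(y_t)=\omega(\zeta\sigma_t,\tau)+\omega(\tau,\zeta\sigma_t)=0.$$
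So a trajectory that lies in $Z_\nu(\sigma_t)$ at one time $t$ does so at all times. By (8) it stays in a compact subset of $B$, so it exists on all of $[0,1]$. ∎

Write $f_n=f_{w_n}$ and $Y_n=\pi_{w_n}df_n$. The fields $Y_n$ need not converge uniformly. The following estimate is a sufficient substitute.

**Lemma 11.** *Let $x_0\in B$ with $Y(x_0)\notin\mathfrak lx_0$. There are a smooth invariant function $\theta$ on $X$ and an invariant neighbourhood of $x_0$ on which $d\theta(Y_n)\ge1$ for all large $n$.*

*Proof.* Evaluate $F_0$ and $F_1$ at $(x,w_n(x))$. We have $df_n=\partial_xf+\omega(F_1,Dw_n\,\cdot\,)$ and $(1+\pi b_{w_n})Y_n=\pi\,df_n$. Hence
$$Y_n-F_0=\pi\,\omega(F_1-Dw_nY_n,\ Dw_n\,\cdot\,).$$
Fix $\zeta\in\mathfrak l$. Since $Dw_n(\zeta x)=\zeta w_n$,
$$|Y_n-F_0|\le\kappa|F_1-\zeta w_n|+\kappa^2|\zeta x-F_0|+\kappa^2|F_0-Y_n|.$$
Now use Proposition 8(a), the bounds $C\ell\le\kappa\le\frac14$, and the uniform convergence $w_n\to w$. We obtain, uniformly on $B$,
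$$|Y_n(x)-Y(x)|\le\tfrac12|Y(x)-\zeta x|+o(1). \tag{11}$$

Choose $\zeta$ so that $y=Y(x_0)-\zeta x_0$ is orthogonal to $\mathfrak lx_0$. The vector $y$ is nonzero and fixed by $L_{x_0}$. By the slice theorem there is a smooth invariant $\theta$ with $\nabla\theta(x_0)=y$. As $d\theta(\zeta x)=0$, inequality (11) gives
$$d\theta(Y_n)\ge\langle\nabla\theta,Y-\zeta x\rangle-\tfrac12|\nabla\theta|\,|Y-\zeta x|-o(1).$$
Apart from the $o(1)$ term, the right side is continuous, is independent of $n$, and equals $\frac12|y|^2$ at $x_0$. The left side is invariant. Multiplying $\theta$ by a constant finishes the proof. ∎

## 5. Minimax

Let $\nu\in\mathcal C$ with $|\nu|<r$. We use three published facts about the zero fibre $Z$ of a proper momentum map, for a compact group acting on a connected symplectic manifold.

* $Z$ is connected [LMTW].
* Each orbit in $Z$ is an equivariant deformation retract of arbitrarily small invariant neighbourhoods in $Z$. This follows from the local normal form [SL, §2].
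* If the quotient of $Z$ has dimension $2d$, it carries a real cohomology class of degree two whose $d$-th power is nonzero [Sj, §§5 and 7].

We apply them to the symplectic leaf $K^0\nu\times V_0$ and the open subgroup of $L$ that preserves it. The momentum map is proper by (P). Since $K\nu=LK^0\nu$, the resulting quotient is $Z_\nu/L$. By Lemma 10, the topological consequences hold for $Z_\nu(\sigma)$ for every admissible $\sigma$.

For an invariant subset $A$ of $Z=Z_\nu(\sigma)$, define two indices.

* $\gamma_1(A)$ is the least number of invariant open subsets of $Z$ that cover $A$ and are each equivariantly deformable in $Z$ into one orbit.
* $\gamma_2(A)$ is the least number of open subsets of $Z/L$ that cover $A/L$ and are each contractible in $Z/L$.

Both are monotone, subadditive, and preserved by equivariant homeomorphisms of the ambient spaces. By definition and by the cup-length bound,
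$$\gamma_1(Z)=\operatorname{cat}_LZ_\nu,\qquad\gamma_2(Z)\ge d(\nu)+1.$$
A union of $k$ orbits has an invariant neighbourhood with $\gamma_1\le k$. Since $Z/L$ is path connected, it also has one with $\gamma_2\le\min(k,1)$.

Let $\gamma$ be either index. For $1\le j\le\gamma(Z_\nu)$, put
$$c_j^n(\nu)=\inf\big\{c:\ \gamma\big(Z_\nu(w_n)\cap\{f_n\le c\}\big)\ge j\big\}.$$
The homeomorphism $Z_\nu(w_n)\to Z_\nu(w_{n'})$ of Lemma 10 moves points by at most $\|w_n-w_{n'}\|_\infty$. Since $f$ is Lipschitz on $\mathcal B$, we get $|c^n_j-c_j^{n'}|\le \mathrm{const}\cdot\|w_n-w_{n'}\|_\infty$. Thus
$$c_j(\nu)=\lim_nc_j^n(\nu)$$
exists, uniformly in $\nu$, and is nondecreasing in $j$.

**Proposition 12.** *Suppose $c_i(\nu)=c_j(\nu)=c$ with $i\le j$. Suppose that $\mathcal R=\mathcal R_\nu\cap\{f_w=c\}$ consists of $k<\infty$ orbits. Put $k_*=k$ if $\gamma=\gamma_1$, and $k_*=\min(k,1)$ if $\gamma=\gamma_2$. Then*
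$$j-i+1\le k_* .$$
*In particular, each $c_j(\nu)$ is a value of $f_w$ on $\mathcal R_\nu$.*

*Proof.* Write $Z^n=Z_\nu(w_n)$. Let $\mathcal N_\rho$ be the open $\rho$-neighbourhood of $\mathcal R$ in $X$. It is empty if $k=0$.

*Step 1: there is $\rho>0$ such that $\gamma(Z^n\cap\mathcal N_{2\rho})\le k_*$ for all large $n$.*

We may assume $k>0$. By Lemma 9, choose an admissible $\sigma$ equal to $w$ on $\mathcal R$. Then $\mathcal R\subset Z_\nu(\sigma)$. So $\gamma(Z_\nu(\sigma)\cap\mathcal N_{7\rho})\le k_*$ for some $\rho>0$. Along the flow of Lemma 10 from $w_n$ to $\sigma$,
$$|\dot x|\le|w_n(x)-\sigma(x)|\le\|w_n-w\|_\infty+\operatorname{dist}(x,\mathcal R).$$
Gronwall's inequality gives
$$\operatorname{dist}(x(1),\mathcal R)\le3\big(\operatorname{dist}(x(0),\mathcal R)+\|w_n-w\|_\infty\big).$$
For large $n$, the homeomorphism $Z^n\to Z_\nu(\sigma)$ therefore carries $Z^n\cap\mathcal N_{2\rho}$ into $\mathcal N_{7\rho}$. This proves Step 1.

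*Step 2: a deformation with bounds independent of $n$.*

The compact set $D=(Z_\nu(w)\cap\{f_w=c\})\setminus\mathcal N_\rho$ is disjoint from $\mathcal R_\nu$. Cover it by finitely many neighbourhoods from Lemma 11, with corresponding functions $\theta_a$. Choose smooth invariant functions $\phi_a\ge0$, compactly supported in these neighbourhoods, with $\sum\phi_a\ge1$ on an open set $O\supset D$. Put
$$\Xi_n=\sum_a\phi_a\,\pi_{w_n}d\theta_a .$$
These fields are smooth and equivariant, and $|\Xi_n|\le b$ with $b$ independent of $n$. By (10), their flows preserve $Z^n$. For large $n$, skewness gives
$$df_n(\Xi_n)=-\sum_a\phi_a\,d\theta_a(Y_n)\le-\sum_a\phi_a .$$

For all sufficiently small $\varepsilon>0$ and all large $n$,
$$\big(Z^n\cap\{|f_n-c|\le\varepsilon\}\big)\setminus\mathcal N_\rho\subset O.$$
Otherwise a subsequence of counterexamples would converge to a point of $D\setminus O$. Fix such an $\varepsilon$ with $2\varepsilon b<\rho$.

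A trajectory starting outside $\mathcal N_{2\rho}$ stays outside $\mathcal N_\rho$ for time $2\varepsilon$. During this time $f_n$ is nonincreasing, and it decreases at rate at least $1$ while $|f_n-c|\le\varepsilon$. So the time-$2\varepsilon$ map sends $(Z^n\cap\{f_n\le c+\varepsilon\})\setminus\mathcal N_{2\rho}$ into $\{f_n\le c-\varepsilon\}$.

For large $n$ we also have $c-\varepsilon<c_i^n\le c_j^n<c+\varepsilon$. Therefore
$$j\le\gamma\big(Z^n\cap\{f_n\le c+\varepsilon\}\big)\le\gamma\big(Z^n\cap\{f_n\le c-\varepsilon\}\big)+k_*\le i-1+k_* .\qquad∎$$

The dilation $(\lambda,u)\mapsto(s\lambda,\sqrt s\,u)$ is an equivariant homeomorphism $Z_\nu\to Z_{s\nu}$. So the range of the index $j$ is constant along rays.

**Lemma 13.** *The function $s\mapsto c_j(s\nu)$ is continuous for $0<s|\nu|<r$. Moreover $c_j(\nu)=o(|\nu|)$ as $\nu\to0$ in $\mathcal C$, uniformly in $j$.*

*Proof.* Compose the dilation with the flow of Lemma 10 from $0$ to $w_n$. This pulls $f_n|_{Z_{s\nu}(w_n)}$ back to a function on the fixed compact space $Z_\nu$, which depends continuously on $s$ in the uniform norm. So $c_j^n(s\nu)$ is continuous in $s$, and so is its uniform limit.

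Let $x\in Z_\nu(w)$ and $p=(x,w(x))$. By (5) and (8), $R(p)=O(|\lambda|)+o(|p|)=o(|\nu|^{1/2})$. Proposition 8(a) with $\zeta=0$ gives $|\Lambda w(x)+R_1(p)|\le|R_0(p)|$. Hence $w(x)=o(|\nu|^{1/2})$, and
$$p=(0,u,0)+o(|\nu|^{1/2}),\qquad |u|=O(|\nu|^{1/2}).$$
Now $f(0)=0$, $df(0)=0$, and $d^2f(0)$ vanishes on $V_0\times V_0$. Taylor's formula gives $f_w=o(|\nu|)$ uniformly on $Z_\nu(w)$. By Proposition 12, $c_j(\nu)$ is a value of $f_w$ on this set. ∎

## 6. Proofs of the main results

### Proof of Theorem 1

Let $\nu\in\mathcal C$, and first use $\gamma_1$. By Proposition 12, a value that occurs $q$ times among the $c_j(\nu)$ is taken on at least $q$ orbits in $\mathcal R_\nu$. By (9), $\mathcal E_\nu$ contains at least $\operatorname{cat}_LZ_\nu$ orbits of $K$.

For the second bound, we may suppose that $\mathcal E_\nu$ meets only finitely many $G$-orbits. By Lemma 4(b,c) and (9), $\mathcal R_\nu/L$ is then finite. Proposition 12 for $\gamma_2$ gives $c_1(\nu)<\dots<c_{d(\nu)+1}(\nu)$. As $K$ fixes $\xi$, formula (4) shows that the corresponding relative equilibria have energies $\langle\nu,\xi\rangle+c_j(\nu)$. These are distinct, so the points lie in distinct $G$-orbits.

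It remains to prove that $\mathcal E_\nu\ne\emptyset$ implies $\nu\in\mathcal C$. Carry out the construction of Section 4 once, for some initial choice of $U$ and $W$. For all sufficiently small $U$ and $W$, (3) shows that any point of $\mathcal E_\nu$ is a $K$-translate of a point $[1,(x,v)]$ with
$$(x,v)\in\mathcal B,\qquad\lambda\in K\nu,\qquad F(x,v)=\zeta(x,v),\qquad|\zeta|\le\delta.$$
Proposition 8(c) gives $v=w(x)$. Choose an admissible $\sigma$ with $\sigma(x)=w(x)$. Then $Z_\nu(\sigma)\ne\emptyset$, and Lemma 10 gives $Z_\nu\neq\emptyset$. ∎

### Proof of Theorem 2

Let $a=\min_\Sigma\langle\nu,\xi\rangle>0$, and use either index. By Lemma 13 there is $s_0>0$ such that $s|\nu|<r$ and $|c_j(s\nu)|\le as/2$ for all $0<s\le s_0$, all $\nu\in\Sigma$ and all $j$. The continuous function
$$s\mapsto s\langle\nu,\xi\rangle+c_j(s\nu)$$
tends to $0$ as $s\to0$. At $s_0$ it is at least $\epsilon_0:=as_0/2$. So for $0<\epsilon<\epsilon_0$ it takes the value $\epsilon$ at some $s_j$. By Proposition 12, (4) and (9), the set $\mathcal E_{s_j\nu}$ meets $h^{-1}(\epsilon)$.

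Different values of $s$ give different values of the $G_1$-invariant function $|J-\mu|$. By Lemma 4(b), they give different $G$-orbits. If $s_i=s_j=s$, then $c_i(s\nu)=c_j(s\nu)$.

For $\gamma_1$, Proposition 12 shows that a value of $s$ shared by $q$ indices yields at least $q$ orbits of $K$ of energy $\epsilon$. This proves the first bound.

For $\gamma_2$, either the $s_j$ are all distinct, or Proposition 12 yields infinitely many $K$-orbits of energy $\epsilon$. In the latter case Lemma 4 yields infinitely many $G$-orbits. This proves the second bound.

For negative energies, replace $(h,\xi)$ by $(-h,-\xi)$. ∎

### Proof of Corollary 3

We may assume $Q>0$. The set $\mathcal Z=\{(\lambda,u)\in X:\lambda|_{\mathfrak l}=J_0(u)\}$ is homeomorphic to $\mathfrak l^\circ\times V_0$, where $\mathfrak l^\circ\subset\mathfrak k^*$ is the annihilator of $\mathfrak l$. Since $\dim V_0\ge2$, the set $\mathcal Z\setminus\{0\}$ is path connected. By (P), the function
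$$\varphi(\lambda,u)=\langle\lambda,\xi\rangle/|\lambda|$$
is defined and continuous on it.

The vector $\xi^\perp\in\mathfrak k$ is either zero or outside $\mathfrak l$. So $J_0(u)$ has an extension $\lambda$ with $\langle\lambda,\xi^\perp\rangle=0$. By (1), $\varphi$ takes a positive value.

Suppose $\varphi$ is not constant. Then it is positive and nonconstant along some compact path. Apply Theorem 2 to the projection $\Sigma\subset\mathcal C$ of this path. On the resulting relative equilibria of energy $\epsilon$, the $K$-invariant function $\langle J-\mu,\xi\rangle/|J-\mu|$ takes an interval of values. By Lemma 4, there are continuum many $G$-orbits.

Suppose $\varphi$ is constant. Then $\mathfrak l^\circ=0$, since $\varphi$ takes opposite values at $(\pm\lambda,0)$. So $K=L$, $\xi=\eta$, and $|J_0|$ is a positive multiple of $Q$. Regard $V_0$ as a unitary representation of $L^0$. We show that one of the two exceptional cases holds.

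If $V_0$ is reducible, write it as an orthogonal sum $V'\oplus V''$ of nonzero subrepresentations. Both $J_0$ and $Q$ are additive over this sum. Hence
$$|J_0(u')+J_0(u'')|=|J_0(u')|+|J_0(u'')|\qquad(u'\in V',\ u''\in V'').$$
All values of $J_0$ therefore lie on one ray. A hyperplane of $\mathfrak l$ then acts trivially, so $L^0$ acts through a circle.

If $V_0$ is irreducible, the central element $\xi$ acts as a nonzero imaginary scalar. So $|J_0|$ is constant on the sphere $|u|^2=2$, which is a dilate of $S$. On this sphere $J_0$ maps a weight vector to its weight, so all weights have that same norm.

Move any point $u$ of the sphere by $L^0$ so that $J_0(u)$ lies in the closed positive Weyl chamber. Then $J_0(u)=\frac12\sum_\alpha|u_\alpha|^2\alpha$ is a convex combination of weights. Strict convexity of the norm forces $u$ to be a weight vector. Its weight is dominant and has the norm of the highest weight, so it is the highest weight. The highest weight space is a complex line, which $\exp(\mathbb R\xi)$ rotates. Hence $L^0$ is transitive on $S$.

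It remains to prove the bounds in the exceptional cases. In case 1, (1) gives $J_0=Q\,\nu_0$ for an $L$-fixed $\nu_0$ with $\langle\nu_0,\xi\rangle=\frac12$. Then $Z_{\nu_0}\cong S$ and $d(\nu_0)=\frac12\dim V_0-1$, and Theorem 2 gives both bounds. In case 2, apply Theorem 2 to any nonzero value of $J_0$. ∎

## 7. Examples and sharpness

In the first two examples, $N$ and the higher-order terms of $h$ are arbitrary.

**A nonabelian kernel.** Let $K=L=U(2)$ act by left multiplication on $V_0=\mathbb C^{2\times n}$, $n\ge2$, with $\xi$ central and nonzero. Then $J_0(u)=\frac12uu^*$, and $\mathcal C$ is the cone of positive semidefinite matrices. Let $\nu_1\ge\nu_2$ be the eigenvalues of $\nu$. The map $u\mapsto u^*u$ identifies the reduced spaces with flag manifolds, which gives the following bounds.

| Momentum | Reduced space | Lower bound |
|---|---|---|
| $\nu_1>\nu_2>0$ | flags $\mathbb C\subset\mathbb C^2\subset\mathbb C^n$ | $2n-2$ |
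| $\nu_1=\nu_2>0$ | $\mathrm{Gr}(2,n)$ | $2n-3$ |
| $\nu_1>\nu_2=0$ | $\mathbb{CP}^{n-1}$ | $n$ |

On every small energy level with the sign of $Q$, these bounds hold for each ratio $\nu_2/\nu_1\in[0,1]$. Hypothesis (M) fails here, and the numerical formula of [OR] would give only $2n/3$ for the whole energy level.

**Resonant weights and singular levels.** Let $K=L=T^2$ act on $V_0$ with weights $(1,0)$, $(0,1)$ and $(1,1)$, each of multiplicity $n$. Theorem 1 gives at least $3n-1$ relative equilibria for every small $\nu$ in the open quadrant. This includes the singular ray $\nu_1=\nu_2$. It also includes velocities such as $\xi=(2,-1)$, for which $Q$ is indefinite.

**The finite bounds are attained.** Let $S^1$ act on $\mathbb C^n$ with $J=\frac12|z|^2$. Take $h=J\cdot(1+\sum a_j|z_j|^2)$ with distinct $a_j$, and $\xi=1$. The relative equilibria are the points of the coordinate axes. So near $0$ each small positive energy level contains exactly $n=\frac12\dim V_0$ orbits of them. For $U(n)$ acting on $\mathbb C^n$ with $h=\frac12|z|^2$, each positive energy level is a single orbit.

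**(P) cannot be omitted.** Let $S^1$ act on $\mathbb C^2$ with $J=\frac12(|z_1|^2-|z_2|^2)$. Take $h=J\cdot(1+\operatorname{Re}z_1z_2)$ and $\xi=1$. Then $V_0=\mathbb C^2$ and $\mathcal C=\mathbb R$. At a relative equilibrium with $J\ne0$ we would have $d\operatorname{Re}(z_1z_2)=t\,dJ$ for some real $t$. This means $\bar z_2=tz_1$ and $\bar z_1=-tz_2$, which forces $z=0$. So every relative equilibrium has $J=h=0$.

**(A) cannot be omitted.** Let $G$ be the Heisenberg group with compact centre $H=S^1$, with Lie algebra basis $e_1,e_2,e_3=[e_1,e_2]$. Take $M=(T^*G\times\mathbb C)/\!/H$, with body momenta $\lambda_i$ and constraint $\lambda_3=\frac12|z|^2$. Take $h=\lambda_1$, $m=[1,0]$ and $\xi=e_1$. Then $V_0=\mathbb C$, (P) holds, and $\mathcal C$ contains points with $\langle\nu,e_3\rangle>0$. The invariant function $\lambda_2$ satisfies $\dot\lambda_2=\pm\lambda_3$. So every relative equilibrium has $\langle J,e_3\rangle=\lambda_3=0$.

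## References

[B] T. Bartsch, A generalization of the Weinstein–Moser theorems on periodic orbits of a Hamiltonian system near an equilibrium, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 14 (1997), 691–718.

[BBM] T. Barbieri, M. Berti, M. Mazzucchelli, Equivariant critical point theory and bifurcation of 3d gravity-capillary Stokes waves, arXiv:2603.27847.

[BL] L. Bates, E. Lerman, Proper group actions and symplectic stratified spaces, *Pacific J. Math.* 181 (1997), 201–229.

[CLOR] P. Chossat, D. Lewis, J.-P. Ortega, T. S. Ratiu, Bifurcation of relative equilibria in mechanical systems with symmetry, *Adv. Appl. Math.* 31 (2003), 10–45.

[CN] W. Craig, D. Nicholls, Traveling two and three dimensional capillary gravity water waves, *SIAM J. Math. Anal.* 32 (2000), 323–359.

[LMTW] E. Lerman, E. Meinrenken, S. Tolman, C. Woodward, Non-abelian convexity by symplectic cuts, *Topology* 37 (1998), 245–259.

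[LS] E. Lerman, S. Singer, Stability and persistence of relative equilibria at singular values of the moment map, *Nonlinearity* 11 (1998), 1637–1649.

[M] J. Montaldi, Persistence and stability of relative equilibria, *Nonlinearity* 10 (1997), 449–466.

[Mc] E. J. McShane, Extension of range of functions, *Bull. Amer. Math. Soc.* 40 (1934), 837–842.

[Mo1] J. Moser, On the volume elements on a manifold, *Trans. Amer. Math. Soc.* 120 (1965), 286–294.

[Mo2] J. Moser, Periodic orbits near an equilibrium and a theorem by Alan Weinstein, *Comm. Pure Appl. Math.* 29 (1976), 727–747.

[MR] J. Montaldi, M. Rodríguez-Olmos, Hamiltonian relative equilibria with continuous isotropy, arXiv:1509.04961.

[MRS] J. Montaldi, M. Roberts, I. Stewart, Periodic solutions near equilibria of symmetric Hamiltonian systems, *Phil. Trans. R. Soc. Lond. A* 325 (1988), 237–293.

[MT] J. Montaldi, T. Tokieda, Openness of momentum maps and persistence of extremal relative equilibria, *Topology* 42 (2003), 833–844.

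[OR] J.-P. Ortega, T. S. Ratiu, The dynamics around stable and unstable Hamiltonian relative equilibria, arXiv:math/0007078.

[Sj] R. Sjamaar, A de Rham theorem for symplectic quotients, *Pacific J. Math.* 220 (2005), 153–166; arXiv:math/0208080.

[SL] R. Sjamaar, E. Lerman, Stratified symplectic spaces and reduction, *Ann. of Math.* 134 (1991), 375–422.

[So1] M. Sommerfeld, *Equivariant Transversality Theory Applied to Hamiltonian Relative Equilibria*, dissertation, Universität Hamburg, 2018.

[So2] M. Sommerfeld, $G$-isotropy of $T$-relative equilibria within manifolds tangent to spaces with linearly independent weights, arXiv:2011.04350.

[W] A. Weinstein, Normal modes for nonlinear Hamiltonian systems, *Invent. Math.* 20 (1973), 47–57.
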